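\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}{\mathbf}

\title[The range of the direct linearisation]{The range of the direct linearisation for discrete integrable systems with $\mathbb{Z}_\mathcal{N}$ graded Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu [arXiv:1904.00826] showed that a linear integral equation produces solutions of the Fordy--Xenitidis difference systems in the coprime case.
We determine exactly which solutions it produces.
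A nonsingular solution on the whole lattice comes from an admissible measure if and only if certain explicit polynomials in its values on the two axes do not vanish.
No decay, periodicity or reality is assumed.
A single root of unity suffices and the measure can be taken discrete, so every such solution is an absolutely convergent infinite-soliton solution.
The associated tau functions are characterised by the bilinear system and two sum rules.
The results extend to the non-coprime case, which was left open.
\end{abstract}

\maketitle

\section{Introduction}

Integrable difference equations possess rich families of exact solutions, see the monograph \cite{HJN}.
It is much less clear how large a part of the solution space a given construction reaches.
Initial values on a lattice are essentially arbitrary sequences, so a general construction must handle data which neither decay nor repeat.
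The question already arises for the discrete Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
 (p+q+u_{n,m}-u_{n+1,m+1})(p-q+u_{n,m+1}-u_{n+1,m})=p^2-q^2,
\end{equation}
which is H1 in the classification \cite{ABS} and the lowest member of the discrete Gel'fand--Dikii (GD) hierarchy \cite{NPCQ}.

Fordy and Xenitidis (FX) \cite{FX} embedded this hierarchy in a larger family, defined by $\Z_\cN$ graded Lax pairs.
For the level structure $(\alpha,\alpha+\delta;\beta,\beta+\delta)$, with $\delta\not\equiv0\pmod\cN$, their system is
\begin{equation}\label{FX}
 x^{(r)}_{n,m+1}y^{(r+\alpha)}_{n,m}=y^{(r)}_{n+1,m}x^{(r+\beta)}_{n,m},\qquad
 x^{(r)}_{n,m+1}+y^{(r+\alpha+\delta)}_{n,m}=y^{(r)}_{n+1,m}+x^{(r+\beta+\delta)}_{n,m},\qquad r\in\Z_\cN.
\end{equation}
It is called coprime if $\gcd(\cN,\delta)=1$.
The basic member is the GD system of rank $N\geq2$,
\begin{subequations}\label{GD}
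\begin{gather}
 x^{(h)}_{n,m+1}y^{(h)}_{n,m}=y^{(h)}_{n+1,m}x^{(h)}_{n,m},\qquad
 x^{(h)}_{n,m+1}+y^{(h+1)}_{n,m}=y^{(h)}_{n+1,m}+x^{(h+1)}_{n,m},\qquad h\in\Z_N,\label{GDa}\\
 \prod_h x^{(h)}_{n,m}=p^N,\qquad \prod_h y^{(h)}_{n,m}=q^N.\label{GDb}
\end{gather}
\end{subequations}
A solution means a complex-valued solution on all of $\Z^2$.
We assume $pq\neq0$ and $p\neq q$, but allow the resonant case $p^N=q^N$.
Equations \eqref{GDa} are the condition $\mb L_{n,m+1}\mb M_{n,m}=\mb M_{n+1,m}\mb L_{n,m}$ for
\[
 \mb L_{n,m}(k)=\diag\big(x^{(h)}_{n,m}\big)+k\mb\Sigma,\qquad
 \mb M_{n,m}(k)=\diag\big(y^{(h)}_{n,m}\big)+k\mb\Sigma,
\]
where $\mb\Sigma$ is the cyclic matrix with entries $1$ in the positions $(h,h+1)$.
Every solution has an additive potential $u$ and a quotient potential $v$, defined by
\begin{equation}\label{pot}
 x^{(h)}_{n,m}=p+u^{(h+1)}_{n,m}-u^{(h)}_{n+1,m}=p\frac{v^{(h)}_{n+1,m}}{v^{(h)}_{n,m}},\qquad
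 y^{(h)}_{n,m}=q+u^{(h+1)}_{n,m}-u^{(h)}_{n,m+1}=q\frac{v^{(h)}_{n,m+1}}{v^{(h)}_{n,m}}
\end{equation}
and $\prod_hv^{(h)}_{n,m}=1$. Subject to this last condition, their values at the origin are arbitrary.

The direct linearisation (DL) attaches a solution to a measure in the spectral plane.
It is due to Fokas and Ablowitz \cite{FA}, and was carried over to lattices in \cite{NQC,NPCQ,ZZN}.
The work closest to ours is that of Fu \cite{Fu}, who applied it to \eqref{FX} with $\delta=1$, gave a formal tau function, and left the non-coprime case open.
Shi \cite{Shi} treated the same systems by Darboux transformations, and a $\bar\partial$ version for KdV-type equations appears in \cite{SZZ}.
These papers go from spectral data to solutions.
In the opposite direction, the inverse scattering transforms of \cite{BJ,But} treat KdV-type equations with data satisfying a summability condition.
Factorisation of matrix loops is used for the discrete KdV equation in \cite{AV,Sch}, and for discrete pseudospherical surfaces in \cite{Kob}.
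To our knowledge, the set of solutions which the DL reaches has not been determined in the literature, even for \eqref{KdV}.

We now fix the setting.
Let $\omega=\exp(2\pi\ri/N)$ and $J\subset\{1,\dots,N-1\}$; in \cite{Fu}, $J$ consists of all residues coprime to $N$.
A measure $\mu=(\lambda_j)_{j\in J}$ is a family of compactly supported complex measures, and we write
\[
 \int f(l,l')\,\rd\mu\doteq\sum_{j\in J}\int f(l,\omega^jl)\,\rd\lambda_j(l),\qquad
 w^{(h)}_{n,m}\doteq\Big(\frac{p+l}{p+l'}\Big)^n\Big(\frac{q+l}{q+l'}\Big)^m\Big(\frac{l}{l'}\Big)^h.
\]
After division of the wave function by $(p+k)^n(q+k)^mk^h$, the integral equation of \cite{Fu} and its potentials become
\begin{gather}
 \chi^{(h)}_{n,m}(k)+\int\frac{w^{(h)}_{n,m}\,\chi^{(h)}_{n,m}(l)}{k-l'}\,\rd\mu=1,\label{IE}\\
 u^{(h)}_{n,m}=\int w^{(h)}_{n,m}\,\chi^{(h)}_{n,m}(l)\,\rd\mu,\qquad
 v^{(h)}_{n,m}=1+\int\frac{w^{(h)}_{n,m}\,\chi^{(h)}_{n,m}(l)}{l'}\,\rd\mu.\label{uv}
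\end{gather}
The tau function is the Fredholm determinant
\begin{equation}\label{tau}
 \tau^{(h)}_{n,m}[\mu]=\sum_{s=0}^\infty\frac1{s!}\int\!\cdots\!\int\det\Big(\frac1{l_a-l'_b}\Big)_{a,b=1}^s\prod_{a=1}^sw^{(h)}_{n,m}(l_a,l'_a)\,\rd\mu_a.
\end{equation}
Let $\Gamma$ be the union of the supports of the $\lambda_j$, and put
\[
 S=\{0\}\cup\{-\omega^ap,\,-\omega^aq:a\in\Z_N\},\qquad \Delta(k)=\dist(k,\Gamma\cup S).
\]
We call $\mu$ \emph{admissible} if $\int\Delta(l')^{-K}\rd|\mu|<\infty$ for every $K\geq0$.
This includes point masses and compact contours on which the kernel and the plane waves are nonsingular, and it also lets the support accumulate at $S$.
An admissible measure is \emph{regular} if \eqref{IE} has a unique continuous solution on $\Gamma$ for every $(n,m,h)$.

The obstruction is expressed by the polynomial
\[
 \kappa(a,b)=\sum_{h=0}^{N-1}b^{(0)}\cdots b^{(h-1)}\,a^{(h+1)}\cdots a^{(N-1)},
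\]
familiar from the birational $R$-matrix \cite{LP}.
We call a solution of \eqref{GD} \emph{unfolded} if $x^{(h)}_{n,m}\neq y^{(h)}_{n,m}$ everywhere and
\begin{equation}\label{unf}
 \kappa(x_{n,0},x_{n+1,0})\neq0,\qquad\kappa(y_{0,m},y_{0,m+1})\neq0\qquad\text{for all }n,m\in\Z.
\end{equation}
The first condition is automatic when $p^N\neq q^N$.
Indeed, if $x^{(h)}=y^{(h)}$ at some site, then \eqref{GDa} gives $x^{(h+1)}=y^{(h+1)}$ there, and induction gives $p^N=q^N$.
The name comes from $N=2$, where $\kappa(x_{n,0},x_{n+1,0})=0$ means that $\mb L_{n+1,0}\mb L_{n,0}$ is scalar, so that one step undoes the previous one.

We prove the following three theorems.

\begin{theorem}\label{T1}
Every regular measure yields, through \eqref{uv} and \eqref{pot}, an unfolded solution of \eqref{GD}.

Conversely, suppose that $J$ generates $\Z_N$, for example $J=\{1\}$, and let $u$ and $v$ be any potentials of an unfolded solution.
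Then $u$ and $v$ are given by \eqref{uv} for a regular measure carried by countably many circles centred at points of $S\setminus\{0\}$.
Finitely many circles suffice if the sequences $x_{n,0}$ and $y_{0,m}$ are bounded and the quantities in \eqref{unf} are bounded away from zero.

If $J$ does not generate $\Z_N$, some unfolded solution comes from no regular measure.
\end{theorem}

\begin{theorem}\label{T2}
The measure in the converse part of theorem \ref{T1} can be replaced by a countable sum of point masses.
Moreover, for a nowhere vanishing function $\tau$ on $\Z^2\times\Z_N$ the following are equivalent.
\begin{enumerate}
\item[(a)] It satisfies the bilinear system
\begin{equation}\label{BL}
 (p-q)\,\tau^{(h+1)}_{n,m}\tau^{(h)}_{n+1,m+1}=p\,\tau^{(h)}_{n,m+1}\tau^{(h+1)}_{n+1,m}-q\,\tau^{(h)}_{n+1,m}\tau^{(h+1)}_{n,m+1}
\end{equation}
and the sum rules
\begin{equation}\label{sum}
 \sum_{h\in\Z_N}\frac{\tau^{(h)}_{n+1,m}\tau^{(h+1)}_{n-1,m}}{\tau^{(h)}_{n,m}\tau^{(h+1)}_{n,m}}=N,\qquad
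 \sum_{h\in\Z_N}\frac{\tau^{(h)}_{n,m+1}\tau^{(h+1)}_{n,m-1}}{\tau^{(h)}_{n,m}\tau^{(h+1)}_{n,m}}=N.
\end{equation}
\item[(b)] It equals $AB^nC^m\tau[\mu]$ for nonzero constants $A,B,C$ and an admissible measure $\mu$.
\item[(c)] Statement (b) holds with $J=\{1\}$ and $\lambda_1=\sum_sc_s\delta_{l_s}$.
\end{enumerate}
In case (c), $\tau[\mu]$ is the absolutely convergent soliton series
\begin{equation}\label{Hir}
 \sum_{\mathcal I\text{ finite}}\ \prod_{s\in\mathcal I}\frac{c_s\,\omega^{-h}}{(1-\omega)l_s}\Big(\frac{p+l_s}{p+\omega l_s}\Big)^n\Big(\frac{q+l_s}{q+\omega l_s}\Big)^m
 \prod_{\substack{s,t\in\mathcal I\\s<t}}\frac{\omega(l_s-l_t)^2}{(l_s-\omega l_t)(\omega l_s-l_t)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Consider \eqref{FX} with any level structure, coprime or not, and let $N=\cN/\gcd(\cN,\delta)$.
For $0\leq\iota<\cN/N$ and $h\in\Z_N$ define the blocks
\begin{equation}\label{blocks}
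 x^{[\iota](h)}_{n,m}=x^{(\iota+\delta h-\alpha(n+1)-\beta m)}_{n,m},\qquad
 y^{[\iota](h)}_{n,m}=y^{(\iota+\delta h-\alpha n-\beta(m+1))}_{n,m}.
\end{equation}
Then \eqref{FX} holds if and only if each block satisfies \eqref{GDa}.
Fix nonzero constants $p_\iota\neq q_\iota$ for each block.
Any choice of regular measures $\mu_\iota$, one for each block, gives a solution of \eqref{FX} whose blocks satisfy \eqref{GDb} with these constants.
A solution with this property arises in this way if and only if all its blocks are unfolded, and one can then take every $\mu_\iota$ discrete with $J=\{1\}$.
\end{theorem}

Theorems \ref{T1} and \ref{T2} are converses of the two theorems of \cite{Fu}.
They apply to arbitrarily fast growing data.
When $p^N\neq q^N$ they cover, for instance, every solution with positive entries, since $\kappa$ has positive coefficients.
The condition \eqref{unf} is a real restriction: $x^{(h)}_{n,m}=\omega^np$, $y^{(h)}_{n,m}=q$ solves \eqref{GD} and violates it.
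For $N=2$ and $N=3$, the sum rules are the known six-point KdV and trilinear Boussinesq equations \cite{HJN,ZZN} with one lattice parameter equal to zero.
Theorem \ref{T3} shows that the non-coprime systems have the solution structure of the GD hierarchy, contrary to the expectation expressed in \cite{Fu}.

\section{Proof of theorem \ref{T1}}

We first run the DL forwards, in a form which exhibits the obstruction.
For the converse, we diagonalise the Lax pair by a formal gauge at the points where it is singular.
We write the gauge matrix as an infinite product of elementary matrices and place each factor on its own circle.
The jumps across these circles define the measure.
The passage between a jump problem and an integral equation is that of the dressing method \cite{ZS}.

\subsection*{From a measure to an unfolded solution}
The set $S$ is invariant under multiplication by $\omega$.
Hence $|p+l|$, $|q+l|$, $|p+l'|$ and $|q+l'|$ are all at least $\Delta(l')$, and for admissible $\mu$ the measure $w\,\Delta(l')^{-K}\rd\mu$ is finite for every $K$.
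The kernel $\Delta(l')/(k-l')$ is bounded by $1$ for $k\in\Gamma\cup S$, so Fredholm's theory of bounded kernels \cite{Fre} applies.
The series \eqref{tau} converges absolutely by Hadamard's inequality, and \eqref{IE} is uniquely solvable exactly when $\tau\neq0$.
In that case $\tau\chi(k)$ is given by \eqref{tau} with the matrix entries replaced by
\[
 \frac1{l_a-l'_b}-\frac1{k-l'_b}=\frac{k-l_a}{k-l'_b}\,\frac1{l_a-l'_b}.
\]
This amounts to multiplying $w$ by $(k-l)/(k-l')$.
For regular $\mu$ we therefore have
\begin{equation}\label{values}
 \chi^{(h)}_{n,m}(-p)=\frac{\tau^{(h)}_{n+1,m}}{\tau^{(h)}_{n,m}},\qquad
 \chi^{(h)}_{n,m}(-q)=\frac{\tau^{(h)}_{n,m+1}}{\tau^{(h)}_{n,m}},\qquad
 v^{(h)}_{n,m}=\chi^{(h)}_{n,m}(0)=\frac{\tau^{(h+1)}_{n,m}}{\tau^{(h)}_{n,m}}.
\end{equation}
All these quantities are $N$-periodic in $h$, because $w$ is.

Define $x$ and $y$ from $u$ by \eqref{pot}.
Suppressing $m$, put $\rd\nu^{(h)}_n=w^{(h)}_n\chi^{(h)}_n(l)\rd\mu$ and
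\[
 \psi(k)=(p+k)\chi^{(h)}_{n+1}(k)-x^{(h)}_n\chi^{(h)}_n(k)-k\chi^{(h+1)}_n(k).
\]
From $(p+l')w^{(h)}_{n+1}=(p+l)w^{(h)}_n$ and $l'w^{(h+1)}_n=lw^{(h)}_n$ we get
\begin{equation}\label{dens}
 (p+l')\,\rd\nu^{(h)}_{n+1}-x^{(h)}_n\,\rd\nu^{(h)}_n-l'\,\rd\nu^{(h+1)}_n=w^{(h)}_n\psi(l)\,\rd\mu.
\end{equation}
Insert $\chi=1-\int\rd\nu/(k-l')$ into $\psi$.
The polynomial part cancels by the definition of $x$, which leaves $\psi(k)=-\int w^{(h)}_n\psi(l)\,\rd\mu/(k-l')$.
By uniqueness $\psi=0$ on $\Gamma$, and hence on $S$.
The same argument applies in the $m$ direction, so the column vector $\chi=(\chi^{(h)})$ satisfies
\begin{equation}\label{Lax}
 (p+k)\chi_{n+1,m}=\mb L_{n,m}\chi_{n,m},\qquad(q+k)\chi_{n,m+1}=\mb M_{n,m}\chi_{n,m}.
\end{equation}
At $k=0$ this gives the $v$ part of \eqref{pot}.
Equations \eqref{GD} follow from \eqref{pot} and $\prod_hv^{(h)}=1$.
Subtracting the two equations \eqref{Lax} at $k=-q$ gives
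\begin{equation}\label{diff}
 x^{(h)}_{n,m}-y^{(h)}_{n,m}=(p-q)\frac{\tau^{(h)}_{n,m}\tau^{(h)}_{n+1,m+1}}{\tau^{(h)}_{n+1,m}\tau^{(h)}_{n,m+1}}\neq0.
\end{equation}
When $x$ and $y$ are expressed through $v^{(h)}=\tau^{(h+1)}/\tau^{(h)}$, this is equivalent to \eqref{BL}.

Next put
\[
 \theta^{(h)}_n=\chi^{(h)}_n(-p)=1+\int\frac{\rd\nu^{(h)}_n}{p+l'},\qquad I^{(h)}=\int\frac{\rd\nu^{(h)}_n}{(p+l')^2}.
\]
Both sides of \eqref{dens} vanish. Dividing by $(p+l')^2$ and integrating gives
$\theta^{(h)}_{n+1}=\theta^{(h+1)}_n+x^{(h)}_nI^{(h)}-pI^{(h+1)}$.
At $k=-p$, equation \eqref{Lax} gives $x^{(h)}_n=p\,\theta^{(h+1)}_n/\theta^{(h)}_n$. Hence
\[
 \frac{\theta^{(h)}_{n+1}}{\theta^{(h+1)}_n}=1+p\Big(\frac{I^{(h)}}{\theta^{(h)}_n}-\frac{I^{(h+1)}}{\theta^{(h+1)}_n}\Big).
\]
Summing over $h$ and using \eqref{values} proves the first sum rule in \eqref{sum}.
Substituting $x^{(h)}_n=p\,\theta^{(h+1)}_n/\theta^{(h)}_n$ into $\kappa$ then gives
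\begin{equation}\label{kt}
 \kappa(x_{n,m},x_{n+1,m})=p^{N-1}\frac{\theta^{(0)}_n}{\theta^{(0)}_{n+1}}\sum_h\frac{\theta^{(h)}_{n+1}}{\theta^{(h+1)}_n}
 =Np^{N-1}\frac{\big(\tau^{(0)}_{n+1,m}\big)^2}{\tau^{(0)}_{n,m}\tau^{(0)}_{n+2,m}}\neq0.
\end{equation}
The symmetry $(x,n,p)\leftrightarrow(y,m,q)$ gives the corresponding statements for $y$.
Thus the solution is unfolded.

\subsection*{The formal gauge}
From now on $(x,y)$ is an unfolded solution and $J$ generates $\Z_N$.
We first show that \eqref{unf} holds on every row and every column.
Put $\zeta=x-y$. Then \eqref{GDa} reads
\begin{equation}\label{solved}
 \frac{x^{(h)}_{n,m+1}}{x^{(h)}_{n,m}}=\frac{y^{(h)}_{n+1,m}}{y^{(h)}_{n,m}}=\frac{\zeta^{(h+1)}_{n,m}}{\zeta^{(h)}_{n,m}}.
\end{equation}
Suppress $m$ and let $K_h$ be the $h$th term of $\kappa(x_n,x_{n+1})$.
By \eqref{solved}, the shift $m\mapsto m+1$ multiplies $K_h$ by
\[
 \frac{\zeta^{(0)}_n}{\zeta^{(0)}_{n+1}}\cdot\frac{\zeta^{(h)}_{n+1}}{\zeta^{(h+1)}_n}
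 =\frac{\zeta^{(0)}_n}{\zeta^{(0)}_{n+1}}\Big(1+\frac{x^{(h)}_{n+1}}{\zeta^{(h+1)}_n}-\frac{x^{(h)}_n}{\zeta^{(h)}_n}\Big).
\]
We have $K_hx^{(h)}_{n+1}=K_{h+1}x^{(h+1)}_n$ for all $h\in\Z_N$, where \eqref{GDb} is used for $h=N-1$.
The last two terms therefore cancel in the sum over $h$, and $\kappa$ is multiplied by the nonzero factor $\zeta^{(0)}_n/\zeta^{(0)}_{n+1}$.
Columns are treated by symmetry.

Let $\cO=\C[[z]]$.
The next lemma is a formal version of the splitting into stable and unstable subspaces.

\begin{lemma}\label{split}
Let $\mb A_n$, $n\in\Z$, be $N\times N$ matrices over $\cO$.
Suppose that each $\det\mb A_n$ has a simple zero at $z=0$ and that $\ker\mb A_{n+1}(0)\not\subset\operatorname{im}\mb A_n(0)$.
Put
\[
 P_n=\{e\in\cO^N:\mb A_{n+s-1}\cdots\mb A_ne\in z^s\cO^N\text{ for all }s\geq1\},\qquad
 Q_n=\bigcap_{s\geq1}\mb A_{n-1}\cdots\mb A_{n-s}\cO^N.
\]
Then $P_n$ has rank one, $\cO^N=P_n\oplus Q_n$, $\mb A_nP_n=zP_{n+1}$ and $\mb A_nQ_n=Q_{n+1}$.
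\end{lemma}

\begin{proof}
At site $n$ choose a basis of $\C^N$ consisting of a vector in $\ker\mb A_n(0)$ followed by a basis of $\operatorname{im}\mb A_{n-1}(0)$.
In these bases
\[
 \mb A_n=\begin{pmatrix}a_n&b_n\\c_n&\mb B_n\end{pmatrix},
\]
where $\mb B_n$ is invertible and $a_n,b_n,c_n$ vanish at $z=0$.
Consider the equations
\begin{equation}\label{fix}
 \eta_n=\mb B_n^{-1}\big[\eta_{n+1}(a_n+b_n\eta_n)-c_n\big],\qquad
 \xi_{n+1}=\big[a_n\xi_n+b_n-\xi_{n+1}c_n\xi_n\big]\mb B_n^{-1}
\end{equation}
for sequences of columns $\eta_n$ and rows $\xi_n$ with entries in $z\cO$.
Their right-hand sides are $z$-adic contractions, so each has a unique solution.
The equations say that the line spanned by $(1,\eta_n)$ and the hyperplane $\{(\xi_ne,e):e\in\cO^{N-1}\}$ are mapped by $\mb A_n$ into their counterparts at $n+1$.
The line and the hyperplane are complementary.
On the hyperplane $\mb A_n$ acts by the invertible matrix $\mb B_n+c_n\xi_n$.
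By the assumption on the determinant, it acts on the line by $z$ times a unit.
It follows that the line is $P_n$ and the hyperplane is $Q_n$.
\end{proof}

Define rational matrices $\mb T_{n,m}(k)$ by $\mb T_{0,0}=\mb I$, $\mb T_{n+1,m}=\mb L_{n,m}\mb T_{n,m}$ and $\mb T_{n,m+1}=\mb M_{n,m}\mb T_{n,m}$.
Put
\[
 \mb D_{n,m}(k)=\diag\big((p+\omega^ak)^n(q+\omega^ak)^m\big)_{a\in\Z_N},\qquad\mb W=(\omega^{ah})_{h,a\in\Z_N}.
\]
Since $\det\mb L=p^N-(-k)^N=\prod_a(p+\omega^ak)$, and likewise for $\mb M$, we have $\det\mb T_{n,m}=\det\mb D_{n,m}$.

\begin{lemma}\label{gauge}
Let $k_*\in\{-p,-q\}$ and $z=k-k_*$.
There is $\mb G\in GL_N(\cO)$ with $\det\mb G=\det\mb W$ such that $\mb T_{n,m}\mb G\mb D_{n,m}^{-1}\in GL_N(\cO)$ for all $n,m$.
Under the boundedness hypothesis of theorem \ref{T1}, $\mb G$ can be taken convergent.
\end{lemma}

\begin{proof}
By symmetry take $k_*=-p$.
The kernel of $\mb L_{n+1,m}(-p)$ is spanned by the vector with components $\prod_{g<h}(x^{(g)}_{n+1,m}/p)$.
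The image of $\mb L_{n,m}(-p)$ is annihilated by the row with components $\prod_{g>h}(x^{(g)}_{n,m}/p)$.
Their product is $p^{1-N}\kappa(x_{n,m},x_{n+1,m})\neq0$.
Lemma \ref{split} therefore applies on each row and gives $\cO^N=P_{n,m}\oplus Q_{n,m}$.
By the definitions of $P$ and $Q$ and the compatibility condition, $\mb M_{n,m}$ maps $P_{n,m}$ into $P_{n,m+1}$ and $Q_{n,m}$ into $Q_{n,m+1}$.

If $p^N\neq q^N$, then $\mb M_{n,m}$ is invertible over $\cO$.
Thus $\mb T_{n,m}P_{0,0}=z^nP_{n,m}$ and $\mb T_{n,m}Q_{0,0}=Q_{n,m}$.
Up to units $\mb D_{n,m}$ is $\diag(z^n,1,\dots,1)$.
We take as the columns of $\mb G$ a generator of $P_{0,0}$ followed by a basis of $Q_{0,0}$.

Now let $q=\omega^bp$ with $b\not\equiv0$.
Lemma \ref{split} also applies to $\mb M$ on each column, and gives a decomposition $P'\oplus Q'$ respected by $\mb L$.
Since $\mb L-\mb M=\diag(\zeta^{(h)})$ is invertible, $\mb M(-p)$ does not annihilate $\ker\mb L(-p)$, which is the reduction of $P$ modulo $z$.
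So $\mb M$ maps $P_{n,m}$ \emph{onto} $P_{n,m+1}$, and therefore $P\subset Q'$.
Likewise $P'\subset Q$.
With $R=Q\cap Q'$ we obtain
\[
 \cO^N=P\oplus P'\oplus R,\qquad Q=P'\oplus R,\qquad Q'=P\oplus R.
\]
The matrix $\mb L$ is bijective on $Q$, the matrix $\mb M$ is bijective on $Q'$, and both respect the summands.
Hence $\mb T_{n,m}$ maps $P_{0,0}$, $P'_{0,0}$, $R_{0,0}$ onto $z^nP_{n,m}$, $z^mP'_{n,m}$, $R_{n,m}$, respectively.
Up to units, $\mb D_{n,m}$ has $z^n$ in position $0$, $z^m$ in position $b$ and $1$ elsewhere.
We put generators of $P_{0,0}$ and $P'_{0,0}$ in columns $0$ and $b$ of $\mb G$, and a basis of $R_{0,0}$ in the other columns.
In both cases, multiplying one column by a unit fixes the determinant.

Under the boundedness hypothesis, the pairs $(x_{n,0},x_{n+1,0})$ lie in a compact set on which \eqref{GDb} holds and $\kappa\neq0$.
In lemma \ref{split} use a unit vector in the kernel and an orthonormal basis of the image.
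Then the basis matrices and their inverses are bounded in $n$.
So are $\mb B_n^{-1}$, $a_n/z$, $b_n/z$ and $c_n/z$ on a fixed disc.
On a smaller disc, \eqref{fix} is a contraction of the unit ball of bounded sequences of holomorphic functions.
Thus $P_{0,0}$ and $Q_{0,0}$ have convergent bases.
The same holds for $P'_{0,0}$, $Q'_{0,0}$ and $R_{0,0}$.
\end{proof}

\subsection*{Factorisation}
Write $\mb e_{ab}(f)=\mb I+f\mb E_{ab}$ for $a\neq b$ in $\Z_N$, where the $\mb E_{ab}$ are matrix units.
Call this matrix \emph{$J$-elementary} if $b-a\in J$ modulo $N$.

\begin{lemma}\label{fact}
Every $\mb g\in SL_N(\C((z)))$ is a $z$-adically convergent product $\mb e_1\mb e_2\cdots$ of $J$-elementary matrices $\mb e_i=\mb e_{a_i,a_i+j_i}(f_i)$, with $j_i\in J$, $f_i=c_iz^{d_i}$ and $d_i\to+\infty$.
If the entries of $\mb g$ are convergent, then $\mb g$ is a finite product of $J$-elementary matrices whose entries are meromorphic germs.
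\end{lemma}

\begin{proof}
Since $J$ generates $\Z_N$, any two distinct residues are joined by a path with steps in $J$ and no repeated vertex.
For distinct $a,b,c$ we have the commutator identity $[\mb e_{ac}(f),\mb e_{cb}(f')]=\mb e_{ab}(ff')$.
So every elementary matrix is a finite product of $J$-elementary ones.
For $\mb e_{ab}(cz^d)$ the factors can be taken to have monomial entries, with exponents at least $\lfloor d/N\rfloor$ when $d\geq0$.
Over any field $SL_N$ is generated by elementary matrices, which proves the second assertion.

For the first, write $\mb g$ as a finite product of elementary matrices and truncate their entries at a sufficiently high order.
This gives a finite product $\mb g'$ of factors of the required type, with $\mb g'^{-1}\mb g\equiv\mb I\pmod{z^2}$.
Suppose that the remainder is $\mb I+z^d\mb A$ modulo $z^{d+1}$, with $d\geq2$. Then $\mb A$ has trace zero.
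Its off-diagonal entries are removed by the matrices $\mb e_{ab}(A_{ab}z^d)$.
Its diagonal is removed by commutators
\[
 \big[\mb e_{ab}(cz^{\lfloor d/2\rfloor}),\mb e_{ba}(z^{\lceil d/2\rceil})\big]\equiv\mb I+cz^d(\mb E_{aa}-\mb E_{bb})\pmod{z^{d+1}}.
\]
This step uses finitely many $J$-elementary factors, with exponents at least $\lfloor d/(2N)\rfloor$.
Induction on $d$ completes the proof, with trivial factors inserted if the process stops.
\end{proof}

\subsection*{Construction of the measure}
To a vector function $\chi(k)$ we attach the matrix $\mb F(k)=\big(\omega^{ah}\chi^{(h)}(\omega^ak)\big)_{h,a}$.
We begin with a rational function which carries the values of the potentials at the origin.
Let $t=1/(k^N-(-p)^N)$, and let $t_0$ be its value at $k=0$.
The ring $\C[t]/(t^2(t-t_0))$ is a product of local rings, so its group $SL_N$ is generated by elementary matrices, and these lift to $\C[t]$.
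Hence there is $\mb X\in SL_N(\C[t])$ with
\[
 \mb X(t_0)=\diag\big(v^{(h)}_{0,0}\big),\qquad
 \mb X\equiv\Big(\mb I-\sum_{h=1}^{N-1}u^{(h)}_{0,0}\mb E_{h,h-1}\Big)\big(\mb I-t\,u^{(0)}_{0,0}\mb E_{0,N-1}\big)\pmod{t^2}.
\]
Put $\chi_\circ^{(h)}(k)=\sum_{g=0}^{N-1}X_{hg}k^{g-h}$ for $0\leq h<N$.
This function has poles only in $S\setminus\{0\}$.
It equals $v^{(h)}_{0,0}$ at $k=0$ and is $1-u^{(h)}_{0,0}/k+O(k^{-2})$ at infinity.
Its matrix $\mb F_\circ=\diag(k^{-h})\,\mb X\,\diag(k^h)\,\mb W$ has determinant $\det\mb W$.

We carry out the following construction at $k_*=-p$, and also at $k_*=-q$ if $p^N\neq q^N$.
Apply lemma \ref{fact} to $\mb g=\mb F_\circ^{-1}\mb G$, and write $\mb g_i=\mb e_1\cdots\mb e_i$.
Choose $\epsilon_0<1$ so that the closed discs of radius $2\epsilon_0$ about the points of $S$ are disjoint.
Then choose radii $0<\epsilon_i\leq\epsilon_{i-1}/4$ with $|c_i|\epsilon_i^{d_i/2}\leq2^{-i}$ whenever $d_i>0$.
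Since $d_i\to+\infty$,
\begin{equation}\label{flat}
 \sum_i|c_i|\,\epsilon_i^{d_i-K}<\infty\qquad\text{for every }K.
\end{equation}
Let $\chi_{0,0}=\chi_\circ$ outside the discs $|k-\omega^ak_*|\leq\epsilon_1$.
Inside them, define $\chi_{0,0}$ by
\[
 \mb F_{0,0}(k)=\mb F_\circ(k)\,\mb g_i(z),\qquad\epsilon_{i+1}<|z|<\epsilon_i,
\]
where column $a$ gives the values near $\omega^ak_*$.
Extend it to the lattice by $\chi_{n,m}=(p+k)^{-n}(q+k)^{-m}\mb T_{n,m}\chi_{0,0}$.
Then \eqref{Lax} holds, and
\[
 \mb F_{n,m}=\mb T_{n,m}\mb F_{0,0}\mb D_{n,m}^{-1},\qquad\det\mb F_{n,m}=\det\mb W.
\]
The function $\chi_{n,m}$ has three properties.

\emph{Normalisation.}
The matrices $\mb L/(p+k)$ and $\mb M/(q+k)$ are holomorphic and invertible at $0$ and $\infty$, and they equal $\mb\Sigma$ at $\infty$.
So $\chi_{n,m}$ is holomorphic at both points, and its components tend to $1$ at infinity.
Expanding \eqref{Lax} at these points gives the recurrences \eqref{pot}.
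Since the values at the origin agree,
\begin{equation}\label{norm}
 \chi^{(h)}_{n,m}(0)=v^{(h)}_{n,m},\qquad\chi^{(h)}_{n,m}(k)=1-u^{(h)}_{n,m}/k+O(k^{-2}).
\end{equation}

\emph{Jumps.}
Let $\gamma_i$ be the anticlockwise circle of radius $\epsilon_i$ about $\omega^{a_i}k_*$, and let $\gamma'_i=\omega^{j_i}\gamma_i$.
On crossing $|z|=\epsilon_i$ inwards, $\mb F_{n,m}$ is multiplied on the right by $\mb D_{n,m}\mb e_i\mb D_{n,m}^{-1}$.
This changes only column $a_i+j_i$.
Hence $\chi_{n,m}$ continues holomorphically across all the circles except the $\gamma'_i$, where
\begin{equation}\label{jump}
 \chi^{(h)}_{n,m}(l')_{\rm in}-\chi^{(h)}_{n,m}(l')_{\rm out}=f_i(\omega^{-a_i}l-k_*)\,w^{(h)}_{n,m}\,\chi^{(h)}_{n,m}(l),\qquad l\in\gamma_i,\quad l'=\omega^{j_i}l.
\end{equation}

\emph{Boundedness.}
Fix $(n,m)$, drop these subscripts from $\mb T$ and $\mb D$, and put $K=|n|+|m|$.
The ratios of the diagonal entries of $\mb D$ have poles of order at most $K$ at $z=0$.
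Choose $i_0$ so that $\mb g^{-1}\mb g_{i_0}\equiv\mb I\pmod{z^K}$ and $d_s\geq K$ for $s>i_0$.
By lemma \ref{gauge}, the rational matrix
\[
 \mb H=\mb T\mb F_\circ\mb g_{i_0}\mb D^{-1}=(\mb T\mb G\mb D^{-1})(\mb D\mb g^{-1}\mb g_{i_0}\mb D^{-1})
\]
has no pole at $z=0$.
For $\epsilon_{i+1}<|z|<\epsilon_i$ with $i>i_0$ we have $\mb F_{n,m}=\mb H\prod_{i_0<s\leq i}\mb D\mb e_s\mb D^{-1}$.
There $\|\mb D\mb e_s\mb D^{-1}-\mb I\|\leq\mathrm{const}\cdot|c_s|\epsilon_s^{d_s-K}$, so \eqref{flat} bounds the product uniformly in $i$.
Thus $\chi_{n,m}$ is bounded.

Now define $\lambda_j$ as the sum, over all circles with $j_i=j$, of the measures
\begin{equation}\label{measure}
 \frac{\omega^{j}}{2\pi\ri}\,f_i(\omega^{-a_i}l-k_*)\,\rd l,\qquad l\in\gamma_i.
\end{equation}
The total variation on $\gamma_i$ is $|c_i|\epsilon_i^{d_i+1}$.
The circles $\gamma_i$ and $\gamma'_i$ have different centres, so $\Delta\geq\epsilon_i/2$ on $\gamma'_i$.
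By \eqref{flat}, $\mu$ is admissible.

Apply Cauchy's formula to $\chi^{(h)}_{n,m}$ after removing small discs about the centres.
By boundedness, the contributions of these discs tend to zero with their radii.
What remains is
\[
 \chi(k)=1+\sum_i\frac1{2\pi\ri}\oint_{\gamma'_i}\frac{\chi(l')_{\rm in}-\chi(l')_{\rm out}}{l'-k}\,\rd l'.
\]
By \eqref{jump} and \eqref{measure} this is \eqref{IE}, and \eqref{norm} then gives \eqref{uv}.

To prove regularity, let $\psi$ be a continuous solution of the homogeneous equation at $(n,m,h)$, extended off $\Gamma$ by its Cauchy integral.
It vanishes at infinity and has the jumps \eqref{jump}, by the Plemelj formula.
By \eqref{flat} it is uniformly bounded on the circles $|k-\omega^ak_*|=\epsilon_i/2$.
The row $\Psi(k)=(\omega^{ah}\psi(\omega^ak))_a$ has the same jump matrices as $\mb F_{n,m}$, so $\Psi\mb F_{n,m}^{-1}$ is holomorphic outside $S\setminus\{0\}$.
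The matrix $\mb F_{n,m}^{-1}$ is bounded, because $\mb F_{n,m}$ is bounded and has constant nonzero determinant.
The maximum principle then shows that the singularities of $\Psi\mb F_{n,m}^{-1}$ are removable.
This row vanishes at infinity, so $\psi=0$ by Liouville's theorem.
The Fredholm alternative shows that $\mu$ is regular.

Under the boundedness hypothesis $\mb g$ is convergent, and we use the finite product in lemma \ref{fact}.
Take $\epsilon_0$ so small that all $f_i$ are holomorphic in $0<|z|\leq2\epsilon_0$.
Inside the last circle $\mb F_{n,m}=\mb T_{n,m}\mb G\mb D_{n,m}^{-1}$ is holomorphic.
The same argument then gives a regular measure on finitely many circles.

Finally, suppose that $J$ generates a subgroup of order $N'<N$.
Then $w$ has period $N'$ in $h$, and so does every solution obtained from a regular measure.
Consider instead a single point mass with $j=1$ at some $l\notin S$.
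It has $\tau^{(h)}_{n,m}=1+A\,w^{(h)}_{n,m}$, which is nowhere zero for all but countably many $A$, and then the solution is unfolded.
For small $A$,
\[
 x^{(h)}_{0,0}=p+pA\Big(1-\frac{p+l}{p+\omega l}\Big)(1-\omega^{-1})\,\omega^{-h}+O(A^2),
\]
which has least period $N$ when $A\neq0$.
This completes the proof of theorem \ref{T1}.

\section{Proof of theorem \ref{T2}}

On each circle, the measure is only ever integrated against functions holomorphic in a neighbourhood of that circle.
It can therefore be exchanged for point masses without any error.
The exchange is the dual form of Wolff's theorem on series of simple fractions \cite{Wol,BSZ}, and we include the short proof.

\begin{lemma}\label{wolff}
Let $\nu$ be a complex measure with compact support in an open set $U\subset\C$.
There is a countable sum of point masses $\tilde\nu$ in $U$ such that $\|\tilde\nu\|\leq2\|\nu\|$ and $\int f\rd\tilde\nu=\int f\rd\nu$ for every $f$ holomorphic in $U$.
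\end{lemma}

\begin{proof}
Choose compact sets $\operatorname{supp}\nu=C_0\subset C_1\subset\cdots$, each in the interior of the next and all within one compact subset of $U$.
Put $\nu_0=\nu$.
Given $\nu_s$ on $C_s$, divide $C_s$ into finitely many Borel sets and move the mass of each to one of its points.
This gives a measure $\tilde\nu_s$ with $\|\tilde\nu_s\|\leq\|\nu_s\|$.
If the division is fine enough, Cauchy's estimate for $f'$ gives
\[
 \Big|\int f\,\rd(\nu_s-\tilde\nu_s)\Big|\leq\tfrac12\|\nu_s\|\max_{C_{s+1}}|f|
\]
for all $f$ holomorphic in $U$.
By the Hahn--Banach and Riesz theorems, this functional is represented by a measure $\nu_{s+1}$ on $C_{s+1}$ with $\|\nu_{s+1}\|\leq\frac12\|\nu_s\|$.
The sum $\tilde\nu=\sum_s\tilde\nu_s$ has the required properties.
\end{proof}

Apply the lemma to \eqref{measure} on each annulus
$U_i=\{\frac34\epsilon_i<|l-\omega^{a_i}k_*|<\frac54\epsilon_i\}$,
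and call the resulting measure $\tilde\mu$.
The set $\omega^{j_i}U_i$ is at distance at least $\epsilon_i/4$ from $S$ and from every annulus $U_{i'}$.
Hence $\tilde\mu$ is admissible.
The integrands in \eqref{tau} are holomorphic in each variable on each annulus.
Replacing the measures one variable at a time gives $\tau[\tilde\mu]=\tau[\mu]$, so $\tilde\mu$ is regular.
The function $\chi$ is holomorphic on the annuli, and so are the integrands of \eqref{uv} and, for $k$ in any annulus, of \eqref{IE}.
Thus the same $\chi$ solves the integral equation for $\tilde\mu$, with the same potentials.
This proves the first assertion.
For a discrete measure with $J=\{1\}$, Cauchy's determinant formula turns the absolutely convergent series \eqref{tau} into \eqref{Hir}.

Clearly (c) implies (b).
In (b) the measure is regular, because $\tau$ does not vanish.
We showed in section 2 that $\tau[\mu]$ then satisfies \eqref{BL} and \eqref{sum}.
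These equations are unchanged by a factor $AB^nC^m$, so (b) implies (a).

Assume (a). Put $v^{(h)}=\tau^{(h+1)}/\tau^{(h)}$, and define $x$ and $y$ from $v$ by \eqref{pot}.
Then \eqref{GDb} holds, and \eqref{BL} gives \eqref{diff}.
It follows that $\zeta=x-y$ does not vanish and that
\[
 \frac{\zeta^{(h+1)}_{n,m}}{\zeta^{(h)}_{n,m}}=\frac{v^{(h)}_{n,m}v^{(h)}_{n+1,m+1}}{v^{(h)}_{n+1,m}v^{(h)}_{n,m+1}}.
\]
This is \eqref{solved}, so $(x,y)$ solves \eqref{GD}.
The calculation \eqref{kt}, with $\theta^{(h)}_n=\tau^{(h)}_{n+1,m}/\tau^{(h)}_{n,m}$, uses only the first sum rule.
Together with its analogue for $y$, it shows that the solution is unfolded.
By theorem \ref{T1} and the first assertion, there is a regular discrete measure $\mu$ with $J=\{1\}$ and the same $v$.
By \eqref{values}, the ratio $f_{n,m}=\tau^{(h)}_{n,m}/\tau^{(h)}_{n,m}[\mu]$ does not depend on $h$.
Comparing \eqref{diff} and \eqref{sum} for the two functions gives
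\[
 f_{n,m}f_{n+1,m+1}=f_{n+1,m}f_{n,m+1},\qquad f_{n+1,m}f_{n-1,m}=f_{n,m}^2=f_{n,m+1}f_{n,m-1}.
\]
Hence $f_{n,m}=AB^nC^m$, which is (c).

\section{Proof of theorem \ref{T3}}

The reduction is elementary.
It combines the shear of the component index used for $\delta=1$ in \cite{Fu,Shi} with the block form of the Lax matrices in \cite{FX}.
Similar relabellings of multi-component systems are studied in \cite{ZKZ}.

The map $(\iota,h)\mapsto\iota+\delta h$ is a bijection from $\{0,\dots,\cN/N-1\}\times\Z_N$ onto $\Z_\cN$.
So \eqref{blocks} only relabels the unknowns at each site.
In \eqref{FX} put $r=\iota+\delta h-\alpha(n+1)-\beta(m+1)$. Then
\[
 x^{(r)}_{n,m+1}=x^{[\iota](h)}_{n,m+1},\qquad y^{(r)}_{n+1,m}=y^{[\iota](h)}_{n+1,m},\qquad
 x^{(r+\beta)}_{n,m}=x^{[\iota](h)}_{n,m},\qquad y^{(r+\alpha)}_{n,m}=y^{[\iota](h)}_{n,m}.
\]
Adding $\delta$ to a superscript on the left replaces $h$ by $h+1$ on the right.
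Thus \eqref{FX} is exactly \eqref{GDa} for each $\iota$, with no coupling between the blocks.
The remaining statements follow by applying theorems \ref{T1} and \ref{T2} to each block.

The potentials of \eqref{FX} with index $r$ at $(n,m)$ are those of block $\iota$ with index $h$, where $r+\alpha n+\beta m\equiv\iota+\delta h$.
For $\delta=1$ there is one block, and the plane wave $(p+k)^n(q+k)^mk^h$ becomes $(k^\alpha(p+k))^n(k^\beta(q+k))^mk^r$.
We therefore recover the integral equation of \cite{Fu} for every $\alpha$ and $\beta$, together with its range.

\section{Concluding remarks}

As an example, let $u$ be any solution of \eqref{KdV} on $\Z^2$, with $pq\neq0$ and $p^2\neq q^2$.
Put $u^{(0)}=u$, and define $u^{(1)}$ by the B\"acklund transform
\[
 \big(p+u^{(1)}_{n,m}-u_{n+1,m}\big)\big(p+u_{n,m}-u^{(1)}_{n+1,m}\big)=p^2,\qquad
 \big(q+u^{(1)}_{n,m}-u_{n,m+1}\big)\big(q+u_{n,m}-u^{(1)}_{n,m+1}\big)=q^2.
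\]
These equations are compatible by the three-dimensional consistency of H1 \cite{ABS}.
Each value of $u^{(1)}$ is an invertible M\"obius function of $u^{(1)}_{0,0}$, so all values are finite outside a countable set of choices.
With $x$ and $y$ defined by \eqref{pot}, the first equation of \eqref{GDa} is \eqref{KdV} for $h=0$, and it follows from \eqref{GDb} for $h=1$.
The second equation holds identically.
Condition \eqref{unf} becomes
\[
 u_{n+2,0}-u_{n,0}\neq2p,\qquad u_{0,m+2}-u_{0,m}\neq2q\qquad\text{for all }n,m.
\]
Every solution of the discrete KdV equation which satisfies these inequalities is therefore an infinite-soliton solution.
The solution $u_{n,m}=2p\lfloor n/2\rfloor$ violates them and comes from no regular measure.

Accumulation of the support cannot be avoided in general.
If $\Delta(l')$ is bounded below on the support, Hadamard's inequality gives $\log|\tau^{(0)}_{n,0}|\leq C^{|n|+1}$ for some $C$.
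Now take $N=2$ and $0<p<q$, and place masses $c\,\epsilon_s^s$ at distinct points $l_s=p-\epsilon_s$, where $c>0$ and $0<\epsilon_s<\min(p/2,2^{-s})$.
This measure is admissible.
It is regular for all but countably many $c$, since each $\tau^{(h)}_{n,m}$ is entire in $c$ and equals $1$ at $c=0$.
All terms of \eqref{Hir} are nonnegative for $h=0$, so $\tau^{(0)}_{s+1,0}\geq cp^s/(2\epsilon_s)$.
By \eqref{kt}, the solution determines $\tau^{(0)}_{n,0}$ up to a factor $AB^n$.
If $\epsilon_s$ decreases fast enough, no regular measure with $\Delta(l')$ bounded below produces this solution.

We have not treated the degenerate FX systems, in which $pq=0$, or lattice parameters which vary with $n$ and $m$.
The necessity of \eqref{unf} has been proved for regular measures only.
It remains open whether a wider class of distributions, supported partly on $S$, can represent the solutions which are not unfolded.

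\end{document}
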